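\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{discussion}[subsection]{}

\numberwithin{equation}{subsection}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\susp}{\Sigma}
\newcommand{\level}[2]{\operatorname{level}^{#1}(#2)}
\newcommand{\thick}[2]{\operatorname{thick}^{#1}(#2)}
\newcommand{\kosobj}[2]{#1/\!\!/#2}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\id}{id}

\title{Generation time for biexact functors via obstructions}
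\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Level, biexact functor, triangulated category, obstruction, Koszul object}
\subjclass[2020]{18G80 (primary), 55U35}

\begin{document}

\begin{abstract}
Letz and Stephan showed that generation time is subadditive under biexact
functors of topological triangulated categories. We give a short proof that
consists of one diagram chase and one induction. It applies to every biexact
functor with a Verdier structure, strong or not. We also show that their bound
for Koszul objects holds in every triangulated category and for arbitrary
central elements.
\end{abstract}

\maketitle

\section{Introduction}

In a triangulated category new objects are built from old ones by forming
cones. The \emph{level} of $Y$ with respect to $X$, written $\level{X}{Y}$, is
the number of steps needed to build $Y$ from $X$, where finite sums,
suspensions and retracts are free of charge
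\cite{Bondal/VanDenBergh,ABIM}. This invariant underlies Rouquier's notion of
dimension \cite{Rouquier}.

Suppose $Y$ and $Y'$ are built in $m$ and $n$ steps. If $\F$ is a biexact
functor, then treating one variable after the other builds $\F(Y,Y')$ in $mn$
steps. Letz and Stephan \cite{Letz/Stephan} proved that $m+n-1$ steps are
enough when $\F$ comes from an enhancement, extending a result for complexes
over a commutative ring \cite[Lemma~2.4]{AIN}. The purpose of this paper is a
simpler proof of their theorem.

\begin{introthm}\label{intro:biexact}
Let $\F\colon\cat S\times\cat T\to\cat U$ be a biexact functor of triangulated
categories. Suppose that $\F$ is induced by a biexact functor of stable
cofibration categories, or that $\F$ admits a Verdier structure. Then
\[
\level{\F(X,X')}{\F(Y,Y')}\leq \level{X}{Y}+\level{X'}{Y'}-1
\]
for all $X,Y\in\cat S$ and $X',Y'\in\cat T$ with $Y$ and $Y'$ not both zero.
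\end{introthm}

The two cases are Corollaries~\ref{cor:cofib} and~\ref{cor:verdier}. The first
is the main theorem of \cite{Letz/Stephan}, on topological triangulated
categories. The second is \cite[Theorem~3.6]{Letz/Stephan} with the assumption
that the Verdier structure is \emph{strong} removed. The case $Y=Y'=0$ has to
be excluded because the right-hand side is then $-1$.

The proof in \cite{Letz/Stephan} constructs a filtration modeled on the skeleta
of a product of cell complexes. Its terms are iterated homotopy pushouts, so one
needs pasting and associativity results for these. One then has to show that
enhanced functors admit strong Verdier structures, which takes a Mayer--Vietoris
lemma for cofibration categories and a refined octahedral axiom
\cite[Sections~5 and~6]{Letz/Stephan}. In a stable $\infty$-category the same
filtration is a Day convolution, and its layers can be read off from the fact
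that the associated graded functor is monoidal; see
\cite[Proposition~2.26]{Gwilliam/Pavlov}. That approach needs homotopy coherent
diagrams, which a Verdier structure does not provide.

We do not construct this filtration. We build $Y$ \emph{up from} zero and take
$Y'$ \emph{down to} zero. Applying $\F$ gives a commutative grid with
$\F(Y,Y')$, up to a retract, in one corner and $0$ in an adjacent corner. We
extend the identity of the first corner across the grid, one antidiagonal at a
time, and at each step we cone off the obstructions. After $m+n-1$ steps the
identity has been sent to zero, and this proves the inequality. The squares on
an antidiagonal are treated independently, so nothing has to be glued. An
enhancement is used only to form a single pushout.

The ingredients have well-known sources. Working along antidiagonals, and the
pushout attached to a single square, are as in \cite{Letz/Stephan}; for the
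latter see also \cite{May}. Extending a map cell by cell is classical
obstruction theory. Bounding level by a vanishing composite is familiar from
the ghost lemma and its converse \cite{Kelly,Christensen}.

For a biexact functor with no further structure our argument gives the bound
$2(m+n-1)$; see Proposition~\ref{prop:general}. We do not know whether the
factor $2$ can be removed in that generality.

Letz and Stephan apply their inequality to Koszul objects on central elements
that are induced by a suitable action of a monoidal triangulated category
\cite[Theorem~4.10]{Letz/Stephan}. It turns out that no action is needed.

\begin{introthm}\label{intro:koszul}
Let $\cat T$ be any triangulated category and let $\alpha_1,\dots,\alpha_c$ be
homogeneous elements of its graded center. Then for all $X,Y\in\cat T$,
\[
\level{X}{\kosobj{Y}{(\alpha_1,\dots,\alpha_c)}}\leq\level{X}{Y}+c .
\]
\end{introthm}

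This is Theorem~\ref{thm:koszul}, whose proof is independent of
Theorem~\ref{intro:biexact}. For $Y=X$ it gives the bound $c+1$; matching lower
bounds can be found in \cite[Theorem~3.3]{BIKO}. No result of
\cite{Letz/Stephan} is used in any of our proofs.

\section{Obstructions for commutative squares}

Throughout this section we work in a triangulated category with suspension
$\susp$.

\begin{discussion}
Consider a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
A \ar[r,"f"] \ar[d,"g"'] & B \ar[d,"g'"] \\
C \ar[r,"f'"'] & D .
\end{tikzcd}
\end{equation}
A \emph{compatible pair} consists of morphisms $b\colon B\to V$ and
$c\colon C\to V$ with $bf=cg$. It \emph{extends} if there is $d\colon D\to V$
with $dg'=b$ and $df'=c$. A morphism $o\colon K\to V$ is an \emph{obstruction}
for $(b,c)$ if the pair $(tb,tc)$ extends for every $t\colon V\to V'$ with
$to=0$.
\end{discussion}

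The following lemma produces obstructions. Its proof is the standard chase
behind Mayer--Vietoris sequences.

\begin{lemma}\label{lem:obstruction}
Given a square \eqref{eq:square}, suppose there is a morphism of exact triangles
\[
\begin{tikzcd}
A \ar[r,"f"] \ar[d,"g"'] & B \ar[r,"p"] \ar[d,"v"] &
Z \ar[r,"\partial"] \ar[d,equal] & \susp A \ar[d,"\susp g"] \\
C \ar[r,"u"'] & W \ar[r,"q"'] & Z \ar[r,"\partial'"'] & \susp C
\end{tikzcd}
\]
and an exact triangle $K\xrightarrow{\kappa}W\xrightarrow{w}D\to\susp K$ with
$wv=g'$ and $wu=f'$. Then every compatible pair has an obstruction with source
$K$.
\end{lemma}

\begin{proof}
Let $(b,c)$ be a compatible pair. As
$(\susp c)\partial'=\susp(cg)\partial=\susp(bf)\partial=0$, we can write
$c=\varphi u$ with $\varphi\colon W\to V$. Then
$(b-\varphi v)f=cg-\varphi ug=0$, so $b-\varphi v=ep$ for some $e\colon Z\to V$.
After replacing $\varphi$ by $\varphi+eq$ we have $\varphi u=c$ and
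$\varphi v=b$.

Now $\varphi\kappa$ is an obstruction. Indeed, if $t\varphi\kappa=0$, then
$t\varphi=dw$ for some $d$, and hence $dg'=t\varphi v=tb$ and
$df'=t\varphi u=tc$.
\end{proof}

\section{Level and biexact functors}

After fixing notation we prove the inequality for functors whose squares have
obstructions of the expected form. We then check that a Verdier structure
provides such obstructions.

\begin{discussion}\label{level}
Let $X$ be an object of a triangulated category. Write $\thick{0}{X}$ for the
zero objects, and $\thick{1}{X}$ for the retracts of finite sums of objects
$\susp^dX$ with $d\in\mathbb Z$. For $n\geq2$ let $\thick{n}{X}$ consist of the
retracts of objects $E$ that fit into an exact triangle
$E'\to E\to E''\to\susp E'$ with $E'\in\thick{1}{X}$ and
$E''\in\thick{n-1}{X}$. Then $\level{X}{Y}$ is the infimum of all $n$ with
$Y\in\thick{n}{X}$.

Level is invariant under suspension, does not increase on passing to a retract,
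is subadditive on exact triangles, and takes finite sums to maxima
\cite[Lemma~2.4]{ABIM}.

An \emph{$X$-chain of length $n$} is a sequence of morphisms
$A_0\to\dots\to A_n$, each with cone in $\thick{1}{X}$. By the octahedral
axiom, the cone of its composite has $X$-level at most $n$. Conversely, retracts
in the definition of $\thick{n}{X}$ can be postponed to the last step
\cite[Section~2.2]{Bondal/VanDenBergh}. So if $\level{X}{Y}\leq n$, then $Y$ is
a retract of the last term of an $X$-chain
\[
0=Y_0\to Y_1\to\dots\to Y_n .
\]
By the octahedral axiom the objects $\cone(Y_j\to Y_n)$ for $0\leq j\leq n$ form
an $X$-chain from $Y_n$ to $0$. Thus $Y$ is also a retract of the first term of
an $X$-chain of length $n$ that ends in $0$.
\end{discussion}

\begin{discussion}\label{conditionO}
Let $\F\colon\cat S\times\cat T\to\cat U$ be a bifunctor of triangulated
categories that is exact in each variable. If $A\in\thick{1}{X}$ and
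$A'\in\thick{1}{X'}$, then $\F(A,A')\in\thick{1}{\F(X,X')}$. Morphisms
$f\colon A\to B$ in $\cat S$ and $f'\colon A'\to B'$ in $\cat T$ give a
commutative square
\begin{equation}\label{eq:Fsquare}
\begin{tikzcd}[column sep=large]
\F(A,A') \ar[r,"{\F(f,A')}"] \ar[d,"{\F(A,f')}"'] & \F(B,A') \ar[d,"{\F(B,f')}"] \\
\F(A,B') \ar[r,"{\F(f,B')}"'] & \F(B,B') .
\end{tikzcd}
\end{equation}
We say that $\F$ satisfies (O) if, for all $f$ and $f'$, every compatible pair
on this square has an obstruction with source
$\susp^{-1}\F(\cone(f),\cone(f'))$. When checking (O), we may replace $f$ and
$f'$ by isomorphic arrows.
\end{discussion}

\begin{theorem}\label{thm:main}
Let $\F\colon\cat S\times\cat T\to\cat U$ be exact in each variable and satisfy
\textup{(O)}. Then
\[
\level{\F(X,X')}{\F(Y,Y')}\leq \level{X}{Y}+\level{X'}{Y'}-1
\]
for all $X,Y\in\cat S$ and $X',Y'\in\cat T$ with $Y$ and $Y'$ not both zero.
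\end{theorem}

\begin{proof}
We may assume that $m=\level{X}{Y}$ and $n=\level{X'}{Y'}$ are finite and
positive. Set $G=\F(X,X')$. Choose an $X$-chain and an $X'$-chain
\[
0=Y_0\to\dots\to Y_m\qquad\text{and}\qquad Y'_0\to\dots\to Y'_n=0
\]
such that $Y$ is a retract of $Y_m$ and $Y'$ is a retract of $Y'_0$. The objects
$M_{i,j}=\F(Y_i,Y'_j)$ form a commutative grid with $M_{0,j}=0=M_{i,n}$, and
$\F(Y,Y')$ is a retract of $V_0=M_{m,0}$.

Let $I_k$ be the set of points $(i,j)$ of the grid with $ij=0$ or
$i+j\leq k+1$. By a \emph{cocone} on $I_k$ with vertex $V$ we mean a family of
morphisms $M_{i,j}\to V$, for $(i,j)\in I_k$, that commutes with the morphisms
of the grid. The morphisms $M_{i,0}\to M_{m,0}$ and $M_{0,j}=0\to M_{m,0}$ form
a cocone on $I_0$ with vertex $V_0$.

Suppose we have a cocone on $I_{k-1}$ with vertex $V_{k-1}$. For each
$(i,j)\in I_k\setminus I_{k-1}$, its components at $(i,j-1)$ and $(i-1,j)$ are a
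compatible pair on the square with last corner $M_{i,j}$. By (O), this pair has
an obstruction $K_{i,j}\to V_{k-1}$ with $K_{i,j}\in\thick{1}{G}$. Form an exact
triangle
\[
\bigoplus K_{i,j}\longrightarrow V_{k-1}\xrightarrow{\ t_k\ }V_k
\longrightarrow\susp\bigoplus K_{i,j} .
\]
After composing the cocone with $t_k$, each of these pairs extends to $M_{i,j}$.
The new points are maximal in $I_k$, so there are no further conditions to
check, and we obtain a cocone on $I_k$ with vertex $V_k$.

For $N=m+n-1$ the set $I_N$ is the whole grid. The component of the final cocone
at $(m,0)$ is $t_N\cdots t_1\colon V_0\to V_N$. It factors through $M_{m,n}=0$,
so it vanishes. Hence $\susp V_0$ is a retract of $\cone(t_N\cdots t_1)$. This
cone has $G$-level at most $N$, since $t_1,\dots,t_N$ is a $G$-chain.
\end{proof}

\begin{discussion}\label{verdier}
A \emph{biexact} functor $\F$ is exact in each variable, with suspension
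isomorphisms that are natural in both variables and anticommute; we never use
the anticommutativity. Write $\vartheta\colon\F(\susp-,-)\to\susp\F(-,-)$ for
the isomorphism in the first variable.

Verdier structures go back to May's axiom (TC3) \cite{May}; see also
\cite{Keller/Neeman}, and \cite[3.2]{Letz/Stephan} for the full definition. We
need only the following part of it. For all exact triangles
\begin{equation}\label{eq:triangles}
A\xrightarrow{f}B\xrightarrow{g}Z\xrightarrow{h}\susp A
\qquad\text{and}\qquad
A'\xrightarrow{f'}B'\xrightarrow{g'}Z'\to\susp A'
\end{equation}
in $\cat S$ and $\cat T$, there are exact triangles
\begin{gather*}
\F(A,B')\xrightarrow{u}W\xrightarrow{q}\F(Z,A')
\xrightarrow{\vartheta\F(h,f')}\susp\F(A,B'),\\
W\xrightarrow{w}\F(B,B')\to\F(Z,Z')\to\susp W
\end{gather*}
and a morphism $v\colon\F(B,A')\to W$ such that
\[
v\F(f,A')=u\F(A,f'),\quad wu=\F(f,B'),\quad wv=\F(B,f'),\quad qv=\F(g,A').
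\]
In \cite[3.2]{Letz/Stephan} these four identities are labeled (I), (ii), (iii)
and (iv).
\end{discussion}

\begin{corollary}\label{cor:verdier}
The inequality of Theorem~\ref{thm:main} holds for every biexact functor that
admits a Verdier structure.
\end{corollary}

\begin{proof}
Naturality of $\vartheta$ gives
$\vartheta\F(h,f')=\susp\F(A,f')\circ\vartheta\F(h,A')$. So the data in
\ref{verdier} are the hypotheses of Lemma~\ref{lem:obstruction} for the square
\eqref{eq:Fsquare}, with $K=\susp^{-1}\F(Z,Z')$. Thus (O) holds.
\end{proof}

The next result is not needed for Theorem~\ref{intro:biexact}. It records what
the method gives with no hypothesis on the functor.

\begin{proposition}\label{prop:general}
For every biexact functor $\F$, and $Y$ and $Y'$ not both zero,
\[
\level{\F(X,X')}{\F(Y,Y')}\leq 2\bigl(\level{X}{Y}+\level{X'}{Y'}-1\bigr).
\]
\end{proposition}

\begin{proof}
Take triangles \eqref{eq:triangles} and a compatible pair $(b,c)$ on
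\eqref{eq:Fsquare} with target $V$. Let
$\delta\colon\susp^{-1}\F(Z,-)\to\F(A,-)$ be the natural transformation given by
$h$. We have
\[
c\,\delta_{B'}\circ\susp^{-1}\F(Z,f')=c\,\F(A,f')\,\delta_{A'}
=b\,\F(f,A')\,\delta_{A'}=0,
\]
so $c\,\delta_{B'}$ factors through a morphism $\susp^{-1}\F(Z,Z')\to V$. Let
$s\colon V\to V_1$ be the map to its cone. Then $sc=d\,\F(f,B')$ for some $d$.
The difference $sb-d\,\F(B,f')$ vanishes on $\F(A,A')$, so it equals
$e\,\F(g,A')$ for some $e\colon\F(Z,A')\to V_1$. Let $s'\colon V_1\to V_2$ be
the map to the cone of
\[
\susp^{-1}\F(Z,Z')\to\F(Z,A')\xrightarrow{e}V_1 .
\]
Then $s'e=e'\,\F(Z,f')$ for some $e'$, and $s'd+e'\,\F(g,B')$ extends the pair
$(s'sb,s'sc)$.

It follows that $\susp^{-1}\cone(s's)\to V$ is an obstruction for $(b,c)$, and
its source has $\F(Z,Z')$-level at most $2$. With these obstructions the proof
of Theorem~\ref{thm:main} produces $t_1,\dots,t_N$ whose cones have $G$-level at
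most $2$ and whose composite vanishes.
\end{proof}

\section{Koszul objects}

For Koszul objects we use only naturality and the octahedral axiom. Recall what
the latter says: for $P\xrightarrow{a}Q\xrightarrow{b}R$ there is an exact
triangle
\[
\cone(a)\to\cone(ba)\to\cone(b)\to\susp\cone(a)
\]
whose last morphism is the composite $\cone(b)\to\susp Q\to\susp\cone(a)$.

\begin{lemma}\label{lem:slide}
For morphisms $A\xrightarrow{f}B\xrightarrow{\beta}C\xrightarrow{g}D$ in a
triangulated category, there is a morphism $\cone(\beta f)\to\cone(g\beta)$ with
cone $\susp\cone(f)\oplus\cone(g)$.
\end{lemma}

\begin{proof}
The octahedral axiom gives exact triangles
\begin{gather*}
\cone(f)\to\cone(\beta f)\xrightarrow{u}\cone(\beta)\xrightarrow{x}\susp\cone(f),\\
\cone(\beta)\xrightarrow{v}\cone(g\beta)\to\cone(g)\xrightarrow{y}\susp\cone(\beta),
\end{gather*}
where $x$ factors through $\cone(\beta)\to\susp B$ and $y$ factors through
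$\susp C\to\susp\cone(\beta)$. Hence $(\susp x)y=0$. Applied to $u$ and $v$, the
axiom gives an exact triangle
\[
\susp\cone(f)\to\cone(vu)\to\cone(g)\xrightarrow{(\susp x)y}\susp^2\cone(f),
\]
which therefore splits.
\end{proof}

\begin{discussion}
Let $\cat T$ be a triangulated category. For a natural transformation
$\alpha\colon\id_{\cat T}\to\susp^d$, such as a homogeneous element of the
graded center, set $\kosobj{Y}{\alpha}=\cone(\alpha_Y)$. The \emph{Koszul
object} $\kosobj{Y}{(\alpha_1,\dots,\alpha_c)}$ is obtained by applying this
construction to $\alpha_1,\dots,\alpha_c$ in turn.
\end{discussion}

\begin{theorem}\label{thm:koszul}
Let $\alpha_i\colon\id_{\cat T}\to\susp^{d_i}$ be natural transformations for
$1\leq i\leq c$. Then for all $X,Y\in\cat T$,
\[
\level{X}{\kosobj{Y}{(\alpha_1,\dots,\alpha_c)}}\leq\level{X}{Y}+c .
\]
\end{theorem}

\begin{proof}
By induction we need only treat one transformation
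$\alpha\colon\id_{\cat T}\to\susp^d$, and we may assume that $m=\level{X}{Y}$ is
finite. Choose an $X$-chain of morphisms $y_k\colon Y_{k-1}\to Y_k$, for
$1\leq k\leq m$, with $Y_0=0$ and $Y_m\cong Y\oplus\tilde Y$. Put $Y_{m+1}=Y_m$
and $y_{m+1}=\id$, and set $C_k=\cone(\alpha_{Y_k}y_k)$.

By naturality, $C_{k+1}=\cone((\susp^dy_{k+1})\alpha_{Y_k})$. So
Lemma~\ref{lem:slide} gives a morphism $C_k\to C_{k+1}$ with cone
$\susp\cone(y_k)\oplus\susp^d\cone(y_{k+1})$, which lies in $\thick{1}{X}$. Also
$C_1\cong\susp^dY_1$ lies in $\thick{1}{X}$. Hence
$C_{m+1}=\kosobj{Y_m}{\alpha}$ has $X$-level at most $m+1$. Finally, naturality
identifies $\alpha_{Y_m}$ with $\alpha_Y\oplus\alpha_{\tilde Y}$, so
$\kosobj{Y}{\alpha}$ is a retract of $\kosobj{Y_m}{\alpha}$.
\end{proof}

\section{Stable cofibration categories}

It remains to verify (O) for functors that come from an enhancement. We do this
directly from the definition of the triangulation.

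\begin{discussion}\label{cofib}
We follow the conventions of \cite{Schwede}. In a cofibration category $\cat C$,
pushouts of cofibrations along arbitrary morphisms exist and are cofibrations,
and every morphism is a cofibration followed by a weak equivalence. If $\cat C$
is stable, then it has a zero object, and so every cofibration $A\to B$ has a
cokernel $B/A$. A functor of cofibration categories is \emph{exact} if it
preserves initial objects, cofibrations, weak equivalences and pushouts along
cofibrations.

Let $\gamma\colon\cat C\to\Ho(\cat C)$ be the localization at the weak
equivalences. For stable cofibration categories we use three basic facts.
\begin{enumerate}
\item Every morphism of $\Ho(\cat C)$ has the form $\gamma(s)^{-1}\gamma(f)$
with $s$ a weak equivalence \cite[Theorem~A.1]{Schwede}. Factoring $f$ shows
that it is isomorphic, as an arrow, to the image of a cofibration.
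\item The category $\Ho(\cat C)$ is triangulated. Each cofibration $A\to B$
gives an exact triangle $A\to B\to B/A\to\susp A$, and a commutative square in
$\cat C$ between two cofibrations induces a morphism of their triangles
\cite[Proposition~A.11 and Theorem~A.12]{Schwede}.
\item An exact functor induces an exact functor of homotopy categories
\cite[Proposition~A.14]{Schwede}.
\end{enumerate}
\end{discussion}

The following is the notion used in \cite[Definition~6.3]{Letz/Stephan}.

\begin{definition}
A functor $\F\colon\cat C\times\cat D\to\cat E$ of cofibration categories is
\emph{biexact} if it is exact in each variable and, for all cofibrations
$f\colon A\to B$ and $f'\colon A'\to B'$, the induced morphism
\[
w\colon W=\F(A,B')\cup_{\F(A,A')}\F(B,A')\longrightarrow\F(B,B')
\]
is a cofibration.
\end{definition}

\begin{corollary}\label{cor:cofib}
Let $\F\colon\cat C\times\cat D\to\cat E$ be a biexact functor of stable
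cofibration categories. Then the inequality of Theorem~\ref{thm:main} holds for
the induced functor $\Ho(\cat C)\times\Ho(\cat D)\to\Ho(\cat E)$.
\end{corollary}

\begin{proof}
The induced functor is exact in each variable by \ref{cofib}(3). By
\ref{cofib}(1) it suffices to check (O) for cofibrations $f\colon A\to B$ and
$f'\colon A'\to B'$. Let $Z$ and $Z'$ be their cokernels, and let
$u\colon\F(A,B')\to W$ and $v\colon\F(B,A')\to W$ be the structure maps of the
pushout.

As a pushout of the cofibration $\F(f,A')$, the morphism $u$ is a cofibration
with the same cokernel. So \ref{cofib}(2) provides the morphism of exact
triangles required in Lemma~\ref{lem:obstruction}.

Next we compute the cokernel of $w$ in $\cat E$. A morphism out of $\F(B,B')$
vanishes on $W$ if and only if it vanishes on $\F(A,B')$ and on $\F(B,A')$. The
first condition says that it factors through the cokernel $\F(Z,B')$. Since
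$\F(B,A')\to\F(Z,A')$ is a cokernel, hence an epimorphism, the second then says
that this factorization vanishes on $\F(Z,A')$. Thus the cokernel of $w$ is
$\F(Z,B')/\F(Z,A')\cong\F(Z,Z')$. As $w$ is a cofibration, \ref{cofib}(2) and a
rotation give an exact triangle
\[
\susp^{-1}\F(Z,Z')\to W\xrightarrow{w}\F(B,B')\to\F(Z,Z') .
\]
By construction $wu=\F(f,B')$ and $wv=\F(B,f')$, so
Lemma~\ref{lem:obstruction} yields (O).
\end{proof}

\end{document}
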